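\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\C}{\mathbb{C}}
\newcommand{\slq}{\mathfrak{sl}_4}
\newcommand{\de}{\partial}
\newcommand{\ph}{\hat{\mathfrak{p}}}
\newcommand{\UU}{\mathcal{U}}

\title[Degenerate Verma modules over $E(4,4)$]{A short proof of the classification of degenerate Verma modules over $E(4,4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the classification, due to Cantarini, Caselli and Kac, of the singular vectors in Verma modules over the Lie superalgebra $E(4,4)$. This determines the degenerate Verma modules and the morphisms between them. The proof treats all degrees at once and uses no computer. It rests on Rudakov's theorem for divergence-free vector fields.
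\end{abstract}

\maketitle

\section{Introduction}

Let $W(n)$ be the Lie algebra of formal vector fields in $n$ indeterminates over $\C$, and let $S(n)$ be the subalgebra of fields with zero divergence. Rudakov \cite{R1,R2} studied the modules over these algebras that are induced from finite-dimensional irreducible modules over the linear vector fields. He showed that such a module can be reducible only if it is dual to a space of differential forms.

The same question arises for the five exceptional linearly compact Lie superalgebras in Kac's classification \cite{K}. Each of them has a principal grading $L=\prod_j L_j$. A finite-dimensional irreducible $L_0$-module $W$, on which $L_{>0}$ is made to act by zero, gives the \emph{Verma module}
\[M(W)=\Ind_{L_{\geq 0}}^{L}W,\]
which is called \emph{degenerate} when it is reducible. The degenerate Verma modules were found in \cite{KR} for $E(3,6)$, in \cite{BKL,B} for $E(1,6)$, and in \cite{CCK1} for $E(5,10)$. For $E(3,8)$ the list announced by Kac and Rudakov has recently been proved in \cite{CCK4}.

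For $L=E(4,4)$ the component $L_0$ is the Lie superalgebra $\ph(4)$, and the problem was solved by Cantarini, Caselli and Kac \cite[Theorem 9.2, Corollary 9.3]{CCK3}. They found ten types of singular vectors, of degrees 1 to 4. Their proof uses Serganova's description of the $\ph(4)$-modules \cite{S} and a duality for Verma modules \cite{CCK2}. It bounds the degree by 5 and then solves a separate system of equations in each degree, with a computer in degrees 4 and 5.

We prove the same theorem by a different route. Write $M(W)=\C[\xi]\otimes\bigwedge(\theta)\otimes W$, with four even variables $\xi_i$ and four odd variables $\theta_i$. The proof has three steps.
\begin{enumerate}
\item In a singular vector, the coefficient of \emph{every} monomial in $\theta$ is singular for $S(4)$. Two further equations for the term of highest degree in $\xi$ then leave thirteen possibilities for this term. In particular the degree is at most 4.
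\item For one suitable odd element $a_{12}\in L_0$, the vector $a_{12}w$ is again singular or zero for nearly all $w$ on this list. Comparison with the list shows that it is zero, and this equation identifies $W$.
\item Conversely, for the vectors that remain, the equation $a_{12}w=0$ reduces singularity for $E(4,4)$ to singularity for $S(4)$.
\end{enumerate}

The statement of Theorem \ref{main}, the formulas for the singular vectors and their names are those of \cite{CCK3}. The use of $S(4)$ also originates there: \cite[Lemma 5.6]{CCK3} is the assertion of step (1) for the coefficient of the monomial $1$. No result of \cite{CCK3} is used in our proof. Neither the duality nor the results of \cite{S} are needed for Theorem \ref{main}; they appear only in a closing remark.

Section 2 fixes the notation. In Section 3 we label the irreducible $\ph(4)$-modules, and in Section 4 we state Rudakov's theorem. Section 5 contains the equations for singular vectors, which are solved for the leading term in Section 6. We construct the singular vectors in Section 7 and complete the classification in Section 8.

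\section{The Lie superalgebra $E(4,4)$}

The even part of $L=E(4,4)$ is $W(4)$, and its odd part consists of the formal one-forms in $x_1,\dots,x_4$ \cite{CK}. For a vector field $X$ and one-forms $\alpha,\beta$ one has
\[[X,\alpha]=L_X\alpha-\tfrac12\diver(X)\alpha,\qquad [\alpha,\beta]=d\alpha\wedge\beta+\alpha\wedge d\beta.\]
Here $dx_i\wedge dx_j\wedge dx_k$ stands for $\sum_l\epsilon_{lijk}\de_l$, where $\epsilon$ is the alternating symbol with $\epsilon_{1234}=1$. The component $L_j$, $j\geq-1$, consists of the fields and forms whose coefficients are homogeneous of degree $j+1$. The group $SL_4$ acts on $L$ by automorphisms.

The component $L_{-1}$ is abelian, with basis $\xi_i=\de_i$, $\theta_i=dx_i$. Put
\[e_{ij}=x_i\de_j,\quad C=\sum_ie_{ii},\quad a_{ij}=x_idx_j-x_jdx_i,\quad b_{ij}=d(x_ix_j).\]
Then $L_0=\ph(4)=\C C\oplus\ph_{-1}\oplus\slq\oplus\ph_1$, where $\ph_{-1}$ is spanned by the $a_{ij}$ and $\ph_1$ by the $b_{ij}$. The element $C$ acts on $L_j$ as $j$. The odd brackets in $L_0$ are $[\ph_1,\ph_1]=0$ and
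\begin{equation}\label{brackets}
[a_{ij},a_{kl}]=2\epsilon_{ijkl}C,\qquad [b_{ij},a_{kl}]=2\sum_n(\epsilon_{njkl}e_{in}+\epsilon_{nikl}e_{jn}).
\end{equation}
In particular $[b_{44},a_{12}]=4e_{43}$, $[b_{44},a_{13}]=-4e_{42}$, $[b_{44},a_{23}]=4e_{41}$ and $[b_{44},a_{i4}]=0$. Let $N$ be the subalgebra spanned by $\ph_1$ and the $e_{ij}$ with $i<j$. It is generated by $e_{12},e_{23},e_{34}$ and $b_{44}$.

Let $V$ be the $\slq$-module with basis $x_1,\dots,x_4$, let $x_1^*,\dots,x_4^*$ be the dual basis, and let $x_{ij}=x_i\wedge x_j$. We write a weight of $\slq$ as the triple $(a,b,c)$ of its values on $e_{11}-e_{22}$, $e_{22}-e_{33}$, $e_{33}-e_{44}$. The $\theta_i$ transform as the $x_i$, and the $\xi_i$ as the $x_i^*$.

The $\slq$-module $L_1$ has four irreducible constituents:
\begin{itemize}
\item the divergence-free fields, with lowest weight vector $x_4^2\de_1$;
\item the exact forms, with lowest weight vector $x_4^2dx_4$;
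\item the forms modulo exact forms, with lowest weight vector $x_4^2dx_3$;
\item the fields modulo divergence-free fields, which $\diver$ identifies with $V$.
\end{itemize}
Finally, $L_1$ generates $L_{>0}$ topologically. This is classical for $W(4)$. For the odd part, note that the $SL_4$-translates of $x_1^{k+2}dx_2=[x_1^2\de_3,x_1^kx_3dx_2]$ span the forms in $L_{k+1}$.

\section{Irreducible $\ph(4)$-modules}

The irreducible modules were classified by Serganova \cite{S}. We need only a labelling of them, which we derive by the usual method of changing the Borel subalgebra.

All $\ph(4)$-modules are finite-dimensional and are considered up to a change of parity. A nonzero weight vector of $\slq\oplus\C C$ is \emph{primitive} if $N$ kills it. Every nonzero module $W$ has a primitive vector, because the space $W^{\ph_1}$ of vectors killed by $\ph_1$ is nonzero. The submodule generated by a primitive vector $v$ is spanned by products of distinct $a_{ij}$ applied to $\UU(\slq)v$.

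If $v$ is primitive of weight $(a,b,c)$, then \eqref{brackets} gives
\begin{equation}\label{down}
\begin{aligned}
b_{14}a_{12}a_{13}a_{23}v&=2(a+b+c+2)a_{12}a_{13}v, & b_{34}a_{12}v&=2cv,\\
b_{24}a_{12}a_{13}v&=2(b+c+1)a_{12}v, & b_{24}a_{13}v&=-2(b+c)v,\\
b_{14}a_{13}a_{23}v&=-2(a+b+c+1)a_{13}v, & b_{14}a_{23}v&=2(a+b+c)v.
\end{aligned}
\end{equation}
We call $v$ \emph{reduced} if $c>0$ or $a_{12}v=0$.

\begin{lemma}\label{easy}
Let $v$ be primitive of weight $(a,b,c)$.
\begin{enumerate}
\item[(a)] If $c=0$, then $a_{12}v$ is zero or reduced of weight $(a,b+1,0)$.
\item[(b)] If $Cv=0$, then $v\notin\ph_{-1}\,\UU(\ph(4))v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The $e_{ij}$ with $i<j$ commute with $a_{12}$. Moreover $b_{44}a_{12}v=4e_{43}v=0$ and $a_{12}^2=0$.

(b) Otherwise $W'=\UU(\ph(4))v$ would equal $\ph_{-1}W'$. But the $a_{ij}$ anticommute on $W'$, so any product of seven of them is zero.
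\end{proof}

\begin{proposition}\label{label}
An irreducible module $W$ has a reduced vector $v$, unique up to a scalar. The weight of $v$ and the eigenvalue $t$ of $C$ determine $W$. Any primitive vector $u\notin\C v$ has weight of the form $(a,b,0)$, and $a_{12}u$ is a nonzero multiple of $v$.
\end{proposition}
\begin{proof}
A reduced vector $v$ exists by Lemma \ref{easy}(a). According to its weight $(a,b,c)$, define $v^+$ as follows:
\[
\begin{array}{c|cccc}
&c>0&c=0<b&b=c=0<a&a=b=c=0\\ \hline
v^+&a_{12}a_{13}a_{23}v&a_{13}a_{23}v&a_{23}v&v\\
\text{weight of }v^+&(a,b,c+2)&(a,b-1,2)&(a-1,0,1)&(0,0,0)
\end{array}
\]
By \eqref{down}, a product of $b_{i4}$'s, depending only on the column, takes $v^+$ to a nonzero multiple of $v$.

The elements among $a_{12},a_{13},a_{23}$ that do not appear in $v^+$ kill $v$. Indeed, in the last three columns $a_{12}v=0$, and $a_{13}v=e_{32}a_{12}v$ if $b=0$, and $a_{23}v=e_{21}a_{13}v$ if $a=0$. It follows that $v^+$ is killed by $a_{12},a_{13},a_{23}$ and by the $e_{ij}$ with $i<j$. It is also killed by the $b_{ij}$ with $i,j\leq3$. To see this, note that the brackets of these elements with $a_{12},a_{13},a_{23}$ are combinations of $e_{14},e_{24},e_{34}$, which commute with $a_{12},a_{13},a_{23}$ and kill $v$.

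The elements just listed span the positive part of $\ph(4)$ for the grading by $\mathrm{diag}(3,2,1,-6)$. The zero part of this grading consists of the diagonal fields, so it is even and abelian. Hence $v^+$ spans the unique highest weight line of $W$ for this triangular decomposition, and its weight together with $t$ determines $W$. The table shows that the weight of $v^+$ determines $(a,b,c)$, so $v^+$ determines $v$ up to a scalar. The last assertion now follows from Lemma \ref{easy}(a).
\end{proof}

We write $W_t(a,b,c)$ for the irreducible module on which $C=t$ and whose reduced vector has weight $(a,b,c)$.

\begin{example}\label{standard}
The \emph{standard module} $W_t(1,0,0)$ is $V\oplus V^*$, with $C=t$ and
\begin{align*}
b_{ij}x_k&=0,& b_{ij}x_k^*&=-\delta_{ik}x_j-\delta_{jk}x_i,\\
a_{ij}x_k&=-2\sum_l\epsilon_{ijkl}x_l^*,& a_{ij}x_k^*&=t(\delta_{ik}x_j-\delta_{jk}x_i).
\end{align*}
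For $t=-1$ this is $L_{-1}$. Each commutation relation, evaluated on a basis vector, is independent of $t$ or proportional to $t$, so it holds for all $t$. The module is irreducible and $x_1$ is reduced. This is Sergeev's spinor representation; see \cite{LS} and \cite[Example 3.3]{CCK3}.
\end{example}

Let $K_t(a,b,c)$ be the Kac module, that is, the universal module generated by a primitive vector $v$ of weight $(a,b,c)$ with $Cv=tv$. For every dominant $(a,b,c)\neq0$ the module $W_t(a,b,c)$ exists. It is any irreducible quotient of the module generated by
\begin{itemize}
\item $v\in K_t(a,b,c)$, if $c>0$;
\item $a_{12}v\in K_t(a,b-1,0)$, if $c=0<b$;
\item $x_1^{\otimes a}\in W_{t/a}(1,0,0)^{\otimes a}$, if $b=c=0$.
\end{itemize}
A reduced vector of weight $0$ spans the trivial module $W_0(0,0,0)$. For $t\neq0$, an irreducible quotient of $K_t(0,0,0)$ is therefore $W_t(0,1,0)$, and we put $W_t(0,0,0)=W_t(0,1,0)$. These labels agree with those of \cite{CCK3}.

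\section{Singular vectors of $S(4)$}

Let $F$ be a finite-dimensional $\slq$-module. The induced $S(4)$-module is $\C[\xi]\otimes F$, where $\xi=(\xi_1,\dots,\xi_4)$. Let $D_i=\de/\de\xi_i$, and let a bar denote the action on the factor $F$. Then $e_{ij}$, for $i\neq j$, and $x_4^2\de_1$ act respectively by
\[T_{ij}=\bar e_{ij}-\xi_jD_i,\qquad R=(\xi_1D_4-2\bar e_{41})D_4 .\]
We call a vector \emph{$S(4)$-singular} if the positive part of $S(4)$ kills it. This part is generated by the $SL_4$-translates of $x_4^2\de_1$. Constant vectors are $S(4)$-singular. Put
\[\sigma=\sum_j\xi_j\otimes x_j,\qquad \tau=\sum_j\xi_j\otimes x_{1j}.\]

\begin{theorem}[Rudakov \cite{R2}; see also {\cite[\S7]{BDK}}]\label{rudakov}
Let $F$ be irreducible. The $S(4)$-singular vectors of degree $p\geq1$ in $\C[\xi]\otimes F$ form an $\slq$-module $G$, which is zero except in the following cases.
\[
\begin{array}{c|c|c|c}
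p&F&G&\text{highest weight vector of }G\\ \hline
1&\C&V^*&\xi_4\otimes1\\
1&V^*&\bigwedge^2V&\xi_3\otimes x_4^*-\xi_4\otimes x_3^*\\
1&\bigwedge^2V&V&\tau\\
1&V&\C&\sigma\\
2&V&V^*&\xi_4\sigma
\end{array}
\]
\end{theorem}

\section{$E(4,4)$-Verma modules and their singular vectors}

Let $W$ be an irreducible $\ph(4)$-module with $C=t$. We write $M_t(a,b,c)$ for $M(W_t(a,b,c))$. As a vector space,
\[M(W)=\C[\xi]\otimes\textstyle\bigwedge(\theta)\otimes W,\]
and $C$ acts as $t-k$ on the vectors of total degree $k$ in $\xi$ and $\theta$. A \emph{singular vector} is a primitive vector killed by $L_{>0}$, or equivalently by $L_1$.

The module $M(W)$ is degenerate if and only if it has a singular vector of positive degree. Indeed, such a vector generates a proper submodule. Conversely, a nonzero proper submodule is graded by $C$ and meets $W$ trivially. Its component of least degree is an $L_0$-module killed by $L_1$.

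Let $\iota_j=\de/\de\theta_j$. For $Z\in L_0$ let $\bar Z(u\otimes v)=(-1)^{|Z||u|}u\otimes Zv$. Let $y_\alpha$ run over the $\xi_i$ and $\theta_i$, and let $\de^\alpha$ be the corresponding derivative $D_i$ or $\iota_i$. Then $Z\in L_0$ and $Y\in L_1$ act by
\[
Z=\bar Z+\sum_\alpha[Z,y_\alpha]\de^\alpha,\qquad
Y=\sum_\alpha\overline{[Y,y_\alpha]}\,\de^\alpha+\frac12\sum_{\alpha,\beta}[[Y,y_\alpha],y_\beta]\,\de^\beta\de^\alpha .
\]
In each formula the two sides agree on $1\otimes W$ and have the same commutator with every $y_\gamma$, which proves it. In particular
\begin{align}
b_{ij}&=\bar b_{ij}-\theta_iD_j-\theta_jD_i,\label{b}\\
a_{12}&=\bar a_{12}+\theta_1D_2-\theta_2D_1+2(\xi_3\iota_4-\xi_4\iota_3).\label{a}
\end{align}
For four elements of $L_1$ we obtain
\begin{align}
x_4^2\de_1&=R+(\bar b_{44}-2\theta_4D_4)\iota_1=R-\iota_1b_{44},\label{Y1}\\
x_4^2dx_4&=-\bar b_{44}D_4+\theta_4D_4^2=-\theta_4D_4^2-D_4b_{44},\label{Y2}\\
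x_4^2\de_4&=\xi_1\iota_2\iota_3+\xi_2\iota_3\iota_1+\xi_3\iota_1\iota_2+\cdots,\label{Y3}\\
x_4^2dx_3&=2(T_{42}\iota_1-T_{41}\iota_2+\theta_4\iota_2\iota_1)+\cdots.\label{Y4}
\end{align}
The omitted terms do not raise the degree in $\xi$ in \eqref{Y3}, and they lower it in \eqref{Y4}. The term shown in \eqref{Y3} comes from $[[x_4^2\de_4,\theta_j],\theta_k]=-dx_4\wedge dx_j\wedge dx_k$. Those in \eqref{Y4} come from $[x_4^2dx_3,\theta_1]=2e_{42}$ and $[x_4^2dx_3,\theta_2]=-2e_{41}$.

The \emph{leading term} $w_p$ of a homogeneous vector $w\neq0$ is its component of highest degree $p$ in $\xi$. We denote by $q$ the degree of $w_p$ in $\theta$. The \emph{$\theta$-coefficients} of $w$ are the coefficients, in $\C[\xi]\otimes W$, of the monomials in $\theta$. Put
\[Q=\sum_j\xi_j\theta_j .\]
This element is $\slq$-invariant, and $[b_{ij},Q]=0$ and $[a_{12},Q]=2\theta_1\theta_2$.

\begin{lemma}\label{equations}
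Let $w\neq0$ be homogeneous and killed by $\ph_1$ and $L_1$. Then:
\begin{enumerate}
\item[(a)] $w_p\in\C[\xi]\otimes\bigwedge(\theta)\otimes W^{\ph_1}$;
\item[(b)] all $\theta$-coefficients of $w$ are $S(4)$-singular, so $p\leq2$;
\item[(c)] $q\leq2$, and $Qw_p=0$ if $p=2$ or $q=2$;
\item[(d)] if $q=1$ and $w_p=\sum_j\theta_jz_j$, then $T_{ik}z_j=T_{ij}z_k$ for distinct $i,j,k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis is $SL_4$-invariant. So every equation that we derive remains true after a linear change of coordinates, and in particular after a permutation of the indices.

Part (a) is the component of degree $p$ in $\xi$ of $b_{ij}w=0$. By \eqref{Y1} we have $Rw=0$. As $R$ does not involve $\theta$, this gives (b). Part (d) is the component of degree $p$ of $(x_4^2dx_3)w=0$.

By \eqref{Y2}, $(\sum_i\ell_i\theta_i)(\sum_i\ell_iD_i)^2w_p=0$ for all $\ell\in\C^4$. If $p=2$, the left side is twice the value of $Qw_p$ at $\xi=\ell$, so $Qw_p=0$.

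By \eqref{Y3}, $(\xi_i\iota_j\iota_k+\xi_j\iota_k\iota_i+\xi_k\iota_i\iota_j)w_p=0$ for distinct $i,j,k$. Applying $\iota_i$ gives $\iota_i\iota_j\iota_kw_p=0$, so $q\leq2$. If $q=2$, the same equation says that the coefficient of $\theta_i\theta_j\theta_k$ in $Qw_p$ is zero.
\end{proof}

The next lemma is a partial converse.

\begin{lemma}\label{criterion}
Let $w\in M(W)$ be primitive of weight $(m,0,0)$. If $a_{12}w=0$ and all $\theta$-coefficients of $w$ are $S(4)$-singular, then $w$ is singular.
\end{lemma}
\begin{proof}
We have $a_{13}w=e_{32}a_{12}w=0$. So the annihilator of $w$ in $L_1$ is stable under $N$, $a_{12}$ and $a_{13}$. By \eqref{Y1} it contains $x_4^2\de_1$. Now
\begin{gather*}
[x_4^2\de_1,b_{14}]=3x_4^2dx_4,\qquad [x_4^2\de_1,a_{13}]=2x_4^2dx_3-d(x_3x_4^2),\\
\diver[a_{12},x_4^2dx_3]=-8x_4 .
\end{gather*}
Thus the annihilator reaches, one after another, the lowest weight vectors of the four constituents of $L_1$. It is therefore all of $L_1$.
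\end{proof}

\section{Leading terms of singular vectors}

We first solve the equations in Lemma \ref{equations}(d). The computation resembles the last two cases of \cite[Lemma 6.1]{CCK3}, but we shall apply it in several degrees.

\begin{lemma}\label{linear}
Let $G$ be an irreducible $\slq$-module, and let $z=\sum_j\theta_j\otimes z_j\in V\otimes G$ be a highest weight vector. Suppose that $e_{ik}z_j=e_{ij}z_k$ for all distinct $i,j,k$. Then, up to a scalar, either
\begin{itemize}
\item $G=S^aV$ with $a\geq0$, and $z=\theta_1\otimes x_1^a$; or
\item $G=S^cV^*$ with $c\geq1$, and $z=\sum_j\theta_j\otimes x_j^*(x_4^*)^{c-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $i<j$ we have $e_{ij}z_k=-\delta_{ik}z_j$. So if $r$ is the largest index with $z_r\neq0$, then $z_r$ is a highest weight vector of $G$.

Suppose that $r$ is 2 or 3. Applying $e_{14}$ to $e_{41}z_r=e_{4r}z_1$ gives $(e_{11}-e_{44})z_r=-z_r$, which contradicts dominance. If $r=1$, then $e_{42}z_1=e_{41}z_2=0$, so $G=S^aV$. If $r=4$, then $e_{31}z_4=e_{34}z_1=0$, so $G=S^cV^*$. In this case $c\geq1$, because $z$ has weight $(0,0,c-1)$. Finally $z_r$ determines $z$, since $V\otimes G$ is multiplicity free.
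\end{proof}

\begin{proposition}\label{leading}
Let $w\in M(W)$ be a singular vector of positive degree and weight $\lambda$. Then $\lambda$ and the leading term of $w$ are given by a row of Table \ref{table}, for some embedding of $F$ in $W^{\ph_1}$.
\end{proposition}

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c}
\text{type}&(p,q)&F&w_p&\lambda\\ \hline
1_A&(0,1)&S^aV,\ a\geq0&\theta_1\otimes x_1^a&(a+1,0,0)\\
1_B&(0,1)&S^cV^*,\ c\geq1&\sum_j\theta_j\otimes x_j^*(x_4^*)^{c-1}&(0,0,c-1)\\ \hline
1_C&(1,0)&V^*&\xi_3\otimes x_4^*-\xi_4\otimes x_3^*&(0,1,0)\\
1_D&(1,0)&\bigwedge^2V&\tau&(1,0,0)\\
1_E&(1,0)&V&\sigma&(0,0,0)\\
X&(1,0)&\C&\xi_4\otimes1&(0,0,1)\\ \hline
2_{DA}&(1,1)&\bigwedge^2V&\theta_1\tau&(2,0,0)\\
2_{EA}&(1,1)&V&\theta_1\sigma&(1,0,0)\\
Y&(1,1)&\C&Q\otimes1&(0,0,0)\\ \hline
3_G&(1,2)&\C&Q\theta_1\otimes1&(1,0,0)\\
Z&(1,2)&V^*&Q\sum_j\theta_j\otimes x_j^*&(0,0,0)\\ \hline
3_F&(2,1)&V&Q\sigma&(0,0,0)\\
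4_H&(2,2)&V&\theta_1Q\sigma&(1,0,0)
\end{array}
\]
\caption{The possible leading terms.}\label{table}
\end{table}

\begin{proof}
The leading term is an $\slq$-highest weight vector with coefficients in $W^{\ph_1}$. The conditions that Lemma \ref{equations} imposes on it involve only the action of $\slq$. They therefore pass to its projection on each irreducible summand $F$ of $W^{\ph_1}$. Since $(p,q)$ and $\lambda$ determine the row, it is enough to treat one such projection.

Multiplication by $Q$ is the Koszul differential of $\C[\xi]\otimes\bigwedge(\theta)$. So an element of degree less than 4 in $\theta$ that is killed by $Q$ is a multiple of $Q$.

\emph{Case $p=0$.} A nonzero $w_0$ is not a multiple of $Q$, so $q=1$ by (c). Lemma \ref{linear} gives $1_A$ and $1_B$.

\emph{Case $(p,q)=(1,0)$.} Theorem \ref{rudakov} gives $1_C$, $1_D$, $1_E$ and $X$.

\emph{Case $(p,q)=(1,1)$.} By (b) and (d), Lemma \ref{linear} applies to the module $G$ of Theorem \ref{rudakov}. Hence $G$ is $V$, $\C$ or $V^*$. These give $2_{DA}$, $2_{EA}$ and $Y$ respectively.

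\emph{Case $(p,q)=(1,2)$.} By (c), $w_1=Qz$ for a highest weight vector $z=\sum_j\theta_j\otimes z_j\in V\otimes F$. By (b), the $\theta$-coefficients $\xi_i\otimes z_j-\xi_j\otimes z_i$ are killed by $\bar e_{ik}D_i$ for $k\neq i$. Thus $e_{ik}z_j=0$ whenever $i\neq j,k$. So Lemma \ref{linear} applies to $z$, and $F$ must occur in Theorem \ref{rudakov}. This leaves $z=\theta_1\otimes1$, $z=\sum_j\theta_j\otimes x_j^*$ and $z=\theta_1\otimes x_1$. The first two give $3_G$ and $Z$. The third violates $e_{21}z_1=0$.

\emph{Case $p=2$.} By (b), $F=V$ and $w_2=g\sigma$, with $g\in\C[\xi]\otimes\bigwedge(\theta)$ linear in $\xi$. By (c), $Qg=0$. Hence $g=Qg'$, where $g'\in\bigwedge^{q-1}(\theta)$ is a highest weight vector. As $q\leq2$, it is a multiple of $1$ or of $\theta_1$. This gives $3_F$ and $4_H$.
\end{proof}

\section{Construction of singular vectors}\label{construction}

We now construct a singular vector of each type other than $X$, $Y$ and $Z$. In $W_t(a,b,c)$ we identify the $\slq$-module generated by the reduced vector with its model $S^aV$, $S^cV^*$ or $\bigwedge^2V$, as the case may be. Note that $\theta_1$ and $Q\theta_1$ supercommute with $N$ and with $a_{12}$.

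\subsection*{Types $1_A$ and $3_G$}
Lemma \ref{criterion} shows at once that the following vectors are singular:
\begin{align*}
w[1_A]&=\theta_1\otimes x_1^a\in M_t(a,0,0)\qquad(a\geq1\ \text{ or }\ a=t=0),\\
w[3_G]&=Q\theta_1\otimes1\in M_0(0,0,0).
\end{align*}

\subsection*{Types $1_B$ and $1_C$}
Let $W=W_t(0,0,c)$ with $c\geq1$. By Proposition \ref{label}, $W^{\ph_1}=S^cV^*$. For $f\in S^{c-1}V^*$ put $w_f=\sum_j\theta_j\otimes x_j^*f$. The map $f\mapsto w_f$ is $\slq$-equivariant, and $\ph_1w_f=0$. For $Y\in L_1$ we have $Yw_f=\sum_j[Y,\theta_j](x_j^*f)$.

For $Y=x_4^2dx_3$ this equals $2e_{42}(x_1^*f)-2e_{41}(x_2^*f)$. It vanishes because $e_{4j}$ acts as $-x_j^*\,\de/\de x_4^*$. The translates of $x_4^2dx_3$ span the odd part of $L_1$, so this part kills every $w_f$.

Now let $Y$ be even. For $b\in\ph_1$ we get $bYw_f=[b,Y]w_f=0$, so $Yw_f\in S^cV^*$. Since $[Y,\theta_j]\equiv-\frac12\diver(Y)dx_j$ modulo $\ph_1$, the vector $Yw_f$ depends only on $\diver(Y)$ and $f$. We thus have an $\slq$-map $V\otimes S^{c-1}V^*\to S^cV^*$, and any such map is zero. Hence
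\[w[1_B]=\sum_j\theta_j\otimes x_j^*(x_4^*)^{c-1}\in M_t(0,0,c)\]
is singular. For $c=1$, Lemma \ref{easy}(a) gives the further singular vector
\[w[1_C]=a_{12}w[1_B]=2\xi_3\otimes x_4^*-2\xi_4\otimes x_3^*-\sum_j\theta_j\otimes a_{12}x_j^* .\]

\subsection*{Types $1_D$ and $2_{DA}$}
Let $W=W_t(0,1,0)$, so that $a_{12}x_{12}=0$. Let $\mathfrak{sl}_3$ be the subalgebra acting on the indices $2,3,4$. Applying it, we find that $a_{1i}x_{1j}$ is alternating in $i,j\geq2$. Put
\[z_2=a_{13}x_{14},\quad z_3=a_{14}x_{12},\quad z_4=a_{12}x_{13},\quad u=a_{12}z_2 .\]
The vector $u$ is $\mathfrak{sl}_3$-invariant and is killed by $e_{12}$. Also $b_{44}u=4a_{14}x_{14}=0$. By Proposition \ref{label}, $W$ has no primitive vector of weight $(2,0,0)$, so $u=0$.

The vector
\[\delta=4\tau-2\sum_{j\geq2}\theta_j\otimes z_j\]
is $\mathfrak{sl}_3$-invariant. We have $b_{44}z_4=4x_{14}$ and $b_{44}z_2=b_{44}z_3=0$. Moreover $e_{12}z_j=a_{12}z_j=0$ for all $j$. So \eqref{b} and \eqref{a} give
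\begin{equation}\label{delta}
b_{44}\delta=0,\qquad e_{12}\delta=-2\theta_1\otimes z_2,\qquad a_{12}\delta=4\theta_1\otimes x_{12}.
\end{equation}
By Lemma \ref{criterion}, the vector
\[w[2_{DA}]=\theta_1\delta\in M_t(0,1,0)\]
is singular for every $t$.

If $t\neq0$, then $x_{ij}=a_{ij}v_0$ for a primitive vector $v_0$ of weight $0$. Put
\[s=(a_{12}a_{34}+a_{24}a_{13}+a_{14}a_{23}-4)v_0 .\]
Then $e_{23}s=e_{34}s=b_{44}s=0$ and $e_{12}s=2a_{14}x_{13}=-2z_2$. Since $[a_{24},a_{13}]+[a_{14},a_{23}]=0$, we also have
\[a_{12}s+4x_{12}=-a_{12}(a_{13}a_{24}+a_{23}a_{14})v_0=-e_{21}u=0 .\]
By \eqref{delta} and Lemma \ref{criterion}, the vector
\[w[1_D]=\delta-\theta_1\otimes s\in M_t(0,1,0)\qquad(t\neq0)\]
is singular.

\subsection*{Types $1_E$, $2_{EA}$, $3_F$ and $4_H$}
Let $W=W_t(1,0,0)$, as in Example \ref{standard}. The vectors
\[\omega=\sigma+\sum_j\theta_j\otimes x_j^*,\qquad \Omega=\sum_j\iota_j(\theta_1\theta_2\theta_3\theta_4)\otimes x_j\]
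are killed by $\slq$ and by $\ph_1$. The $\theta$-coefficients of $\omega$, $\Omega$ and $Q\omega$ are constants or multiples of $\sigma$, $\xi_j\sigma$ or $\xi_i\otimes x_j^*-\xi_j\otimes x_i^*$. So they are $S(4)$-singular. With $\eta=\theta_1\otimes x_2-\theta_2\otimes x_1$, formula \eqref{a} gives
\begin{equation}\label{omega}
a_{12}\omega=(1-t)\eta,\qquad a_{12}\Omega=2Q\eta+2\theta_1\theta_2\omega .
\end{equation}
To check the second identity, put $Q'=\xi_3\theta_3+\xi_4\theta_4$. Both sides then equal
\[2\theta_2Q'\otimes x_1-2\theta_1Q'\otimes x_2+2\theta_1\theta_2\sum_{j=3,4}(\xi_j\otimes x_j+\theta_j\otimes x_j^*).\]
It follows from \eqref{omega} that
\begin{gather*}
a_{12}(Q\omega-\Omega)=(t-3)Q\eta,\\
a_{12}(\theta_1Q\omega)=(1-t)\theta_1Q\eta,\qquad a_{12}(\theta_1\Omega)=-2\theta_1Q\eta .
\end{gather*}
By Lemma \ref{criterion}, the following vectors are singular:
\begin{align*}
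w[1_E]&=\omega\in M_1(1,0,0),& w[2_{EA}]&=\theta_1\omega\in M_1(1,0,0),\\
w[3_F]&=Q\omega-\Omega\in M_3(1,0,0),& w[4_H]&=\theta_1\big(Q\omega+\tfrac{1-t}{2}\Omega\big)\in M_t(1,0,0).
\end{align*}

\section{Classification of singular vectors and morphisms}

\begin{proposition}\label{complete}
Every singular vector of positive degree in a Verma module is a multiple of one constructed in Section \ref{construction}.
\end{proposition}
\begin{proof}
Let $w\in M(W)$ be singular of degree $k>0$ and weight $\lambda$, with leading term as in Table \ref{table}. The highest weight vector $v$ of $F$ is primitive in $W$.

\emph{Type $X$ does not occur.} Here $v$ has weight $0$ and $w=\xi_4\otimes v+\sum_j\theta_j\otimes z_j$. The coefficients of $\theta_4$ in $b_{14}w=0$ and $b_{44}w=0$ give $b_{14}z_4=0$ and $b_{44}z_4=-2v$. The vector $z_4$ has weight $(0,0,2)$, and the only product of distinct $a_{ij}$ with this weight is $a_{12}a_{13}a_{23}$. Since $v$ generates $W$, it follows that $z_4$ is a multiple of $a_{12}a_{13}a_{23}v$. By \eqref{down}, $z_4=\frac14a_{23}b_{14}z_4=0$, a contradiction.

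\emph{The module $W$.} In types $1_B$ and $1_C$ the vector $v$ is reduced, so $W=W_t(0,0,c)$, with $c=1$ in type $1_C$.

In all remaining types $\lambda=(m,0,0)$, and we claim that $a_{12}w=0$. Otherwise, by Lemma \ref{easy}(a), $a_{12}w$ is a singular vector of degree $k$ and weight $(m,1,0)$. By the table it has type $1_C$. Then $k=1$ and $m=0$, so $w$ has type $1_E$. Thus $W$ has primitive vectors of weights $(0,0,1)$ and $(1,0,0)$, contrary to Proposition \ref{label}.

Take the component of degree $p$ in $\xi$ of $a_{12}w=0$, and set $\xi_3=\xi_4=0$. By \eqref{a}, we find that $\bar a_{12}$ kills $w_p|_{\xi_3=\xi_4=0}$. In each of these types, $v$ is a coefficient of $w_p|_{\xi_3=\xi_4=0}$ up to sign. Hence $a_{12}v=0$. This excludes type $Z$, where $b_{34}a_{12}v=2v$. In the other types $v$ is reduced, so $W=W_t(\mu)$ for the highest weight $\mu$ of $F$. If $F=\C$, then $W$ is trivial and $t=0$.

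\emph{The value of $t$.} In types $1_E$, $Y$ and $3_F$ we have $\lambda=0$. So $w$ is killed by $\slq$ and $a_{12}$, hence by $\ph_{-1}$ and by $C$. Thus $t=k$. This gives $t=1$ for $1_E$ and $t=3$ for $3_F$. It excludes type $Y$, where $t=0$ and $k=2$.

In type $1_D$, write $w=\tau+\sum_j\theta_j\otimes z_j$. The coefficient of $\theta_1$ in $a_{12}w=0$ gives $v=a_{12}z_1$. So $t\neq0$ by Lemma \ref{easy}(b).

In type $2_{EA}$, the vector $w-\theta_1\omega$ is killed by $N$ and does not involve $\xi$. It therefore lies in $\bigwedge^2(\theta)\otimes W^{\ph_1}=\bigwedge^2V\otimes V$. This module has no highest weight vector of weight $(1,0,0)$, so $w=\theta_1\omega$. Then $a_{12}w=0$ and \eqref{omega} give $t=1$.

\emph{Uniqueness.} We have shown that $M(W)$ is one of the modules in which Section \ref{construction} provides a vector $w'$ of the same type as $w$. Since $v$ is unique up to a scalar, we may assume that $w$ and $w'$ have the same leading term. If $w\neq w'$, then $w-w'$ is a singular vector of the same degree and weight but of another type. Among the ten surviving types, only the pairs $1_A,1_D$ and $1_B,1_E$ can share both degree and weight. In each pair the two types require different modules $W$. Hence $w=w'$.
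\end{proof}

A singular vector $w$ defines a morphism from $M(W')$, where $W'=\UU(L_0)w$. Since $W'$ is a quotient of a Kac module, $w$ also defines a morphism from the module $\tilde M_t(a,b,c)$ induced from the corresponding $K_t(a,b,c)$. It comes from a morphism between Verma modules exactly when $W'$ is irreducible.

\begin{theorem}\label{main}
Up to scalars, the singular vectors of positive degree in Verma modules over $E(4,4)$ are the following vectors of Section \ref{construction}.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
\text{vector}&\text{degree}&\text{lies in}&\text{condition}&\text{source of the morphism}\\ \hline
w[1_A]&1&M_t(a,0,0)&a\geq1\text{ or }a=t=0&M_{t-1}(a+1,0,0)\\
w[1_B]&1&M_t(0,0,c)&c\geq1&M_{t-1}(0,0,c-1)\\
w[1_C]&1&M_t(0,0,1)&&M_{t-1}(0,1,0)\\
w[1_D]&1&M_t(0,1,0)&t\neq0&M_{t-1}(1,0,0)\\
w[1_E]&1&M_1(1,0,0)&&M_0(0,0,0)\\
w[2_{DA}]&2&M_t(0,1,0)&&M_{t-2}(2,0,0)\\
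w[2_{EA}]&2&M_1(1,0,0)&&M_{-1}(1,0,0)\\
w[3_F]&3&M_3(1,0,0)&&M_0(0,0,0)\\
w[3_G]&3&M_0(0,0,0)&&M_{-3}(1,0,0)\\
w[4_H]&4&M_t(1,0,0)&&M_{t-4}(1,0,0)
\end{array}
\]
Each vector defines a morphism from the Verma module in the last column, with two exceptions: $w[1_A]$ for $(a,t)=(1,1)$, and $w[1_B]$ for $(c,t)=(1,1)$. These two define morphisms
\[\tilde M_0(2,0,0)\to M_1(1,0,0),\qquad \tilde M_0(0,0,0)\to M_1(0,0,1)\]
which do not factor through a Verma module. Up to scalars, there are no other nonzero morphisms of positive degree between Verma modules.
\end{theorem}
\begin{proof}
The list of singular vectors is given by Section \ref{construction} and Proposition \ref{complete}. A nonzero morphism between Verma modules is determined by the image of the reduced vector, and this image is singular. So it remains to decide when $W'=\UU(L_0)w$ is irreducible. When it is, Proposition \ref{label} identifies it as in the last column. Indeed $w$ is reduced, except that $w[1_B]$ has weight $0$ for $c=1$.

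Every nonzero submodule of $W'$ contains a primitive vector, which is a singular vector of the same degree as $w$. If $w$ is the only singular vector of its degree up to a scalar, then $W'$ is irreducible. By the list, this covers everything except degree one in $M_1(1,0,0)$ and in $M_t(0,0,1)$.

In $M_1(1,0,0)$ the vector $w[1_E]$ spans a trivial module. The dual of $L_{-1}$ is irreducible, has $C=1$, and equals $V\oplus V^*$ over $\slq$. Its reduced vector cannot have weight $(0,0,1)$, since $a_{12}$ would send it to a nonzero vector of weight $(0,1,1)$. So this dual is $W_1(1,0,0)$, and the degree one part of $M_1(1,0,0)$ is $\mathrm{End}(L_{-1})\supset L_0$. By its weight, $w[1_A]$ is a multiple of $b_{11}$. It therefore generates the adjoint module $L_0$, which has the proper submodule $\C C$.

In $M_t(0,0,1)$ the vector $w[1_C]=a_{12}w[1_B]$ generates $\ph_{-1}w[1_B]$ over $\slq$. Also $[a_{12},a_{34}]w[1_B]=2(t-1)w[1_B]$. So for $t\neq1$ each of the two vectors generates the other, and the module they generate is irreducible. For $t=1$, Lemma \ref{easy}(b) shows that $w[1_B]\notin\UU(L_0)w[1_C]$. Hence $\UU(L_0)w[1_C]$ is irreducible, and it is a proper submodule of $\UU(L_0)w[1_B]$.
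\end{proof}

\begin{corollary}
The degenerate Verma modules over $E(4,4)$ are exactly $M_t(a,0,0)$, $M_t(0,0,c)$ and $M_t(0,1,0)$, where $a,c\in\mathbb Z_{\geq0}$ and $t\in\C$.
\end{corollary}

\begin{remark}
The statement of \cite[Theorem 9.2]{CCK3} records one more map, $\tilde\varphi_{[1_D]}$, from $M_{-1}(1,0,0)$ to a module induced from a Kac module. To recover it we use two published facts. There is a contravariant duality taking $M(W)$ to $M(W^*)$ for every finite-dimensional $W$ \cite{CCK2}, and $K_t(a,b,c)^*\cong K_{-t}(c,b,a)$ \cite[Lemma 4.4]{S}. The dual of $\tilde M_0(2,0,0)\to M_1(1,0,0)$ is then a nonzero morphism
\[M_{-1}(1,0,0)\to\tilde M_0(0,0,2).\]
The target is printed as $\tilde M_0(0,1,0)$ in \cite{CCK3}, which appears to be a misprint. A nonzero morphism with that target would dualize to a singular vector of weight $(0,1,0)$ in $M_1(1,0,0)$, and there is none.
\end{remark}

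\end{document}
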